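\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Jm}{J_{\min}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}

\title[Weak equicontinuity and distality via idempotents]{Weak equicontinuity and distality via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act minimally on a compact metric space $X$. Li and Yang proved that distality is equivalent to pairwise IP$^*$-equicontinuity when there is an invariant measure, and to both pairwise IP$^*$- and pairwise central$^*$-equicontinuity when minimal points are dense in $X\times X$. We give a short proof which uses only the first properties of idempotents in the enveloping semigroup, and no structure theory. We also derive their characterization of minimal abelian systems of order $\infty$ directly from the definitions and the finite unions theorem. Finally, in answer to their question, we show that the extra hypotheses can be dropped for IP$^*$-sets but not for central$^*$-sets.
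\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{dynamical system} $(X,G)$ consists of a compact metric space $(X,d)$ and an action of an infinite discrete group $G$ on $X$ by homeomorphisms. A pair $(x,y)$ is \emph{proximal} if $\inf_{g\in G}d(gx,gy)=0$. The system is \emph{distal} if all proximal pairs lie on the diagonal, and \emph{minimal} if all orbits are dense.

Equicontinuous systems are distal, and the converse fails even for minimal systems. Furstenberg described minimal distal systems as towers of isometric extensions \cite{F63}, and later identified distal points as those which recur along IP$^*$-sets \cite[Theorem 9.11]{F81}. Ye and Yu \cite{YY18} related sensitivity along IP-sets to the maximal distal factor. Li and Yang then showed that distality is itself a form of equicontinuity, first for minimal maps \cite{LY21} and afterwards for group actions \cite{LY23}.

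In their terminology, $(X,G)$ is \emph{pairwise IP$^*$-equicontinuous} if, given $\eps>0$, each $x\in X$ has a neighborhood $U$ such that
\[
\{g\in G\colon d(gy,gz)<\eps\}
\]
meets every IP-set whenever $y,z\in U$. Using central sets or FIP-sets in place of IP-sets gives \emph{pairwise central$^*$-} and \emph{pairwise FIP$^*$-equicontinuity}. These three families of sets are recalled in Section~2. Our main purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{LY23}}]\label{thm:main1}
Suppose that $(X,G)$ is minimal.
\begin{enumerate}
\item If there is an invariant Borel probability measure on $X$, then distality and pairwise IP$^*$-equicontinuity are equivalent.
\item If the minimal points of $(X\times X,G)$ are dense, then distality, pairwise IP$^*$-equicontinuity and pairwise central$^*$-equicontinuity are equivalent.
\end{enumerate}
\end{thm}

The only earlier proof that we know is the one in \cite{LY23}. It uses the Ramsey properties of IP-sets and central sets and the description of distal points by recurrence. For part (2) it also uses the Ellis--Glasner--Shapiro structure theorem \cite{EGS75} and the characterization of PI systems by transitive subsystems of $X\times X$.

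We need none of these results. We observe that pairwise IP$^*$-equicontinuity makes the idempotents of the enveloping semigroup an equicontinuous family, and that pairwise central$^*$-equicontinuity does the same for the minimal idempotents. It then suffices to find idempotents which collapse a given proximal pair while fixing points close to it. In (1) they come from Poincar\'e recurrence. In (2) they come from a single minimal left ideal, and the triangle inequality finishes the proof. The link between idempotents and IP-sets or central sets is classical \cite{F81,BH90,HS12}, and continuity of idempotents has been exploited before, for instance by Auslander and Dai \cite{AD19}.

\medskip

A smaller class of distal systems is defined by the regionally proximal relations of higher order of Host, Kra and Maass \cite{HKM10}. A system has \emph{order $\infty$} if these relations intersect in the diagonal. For minimal $\mathbb Z$-actions these are the inverse limits of minimal nilsystems \cite{DDMSY13}. The second main result of Li and Yang concerns this class.

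\begin{thm}[{\cite[Theorem 1.2]{LY23}}]\label{thm:main2}
A minimal action of an abelian group has order $\infty$ if and only if it is pairwise FIP$^*$-equicontinuous.
\end{thm}

Their proof rests on the Shao--Ye theorem that the above relations are equivalence relations \cite{SY12}, on the Huang--Shao--Ye description of higher order almost automorphy \cite{HSY16}, and on a quantitative intersection lemma for measures. We replace all three by the finite unions theorem and Baire's theorem. For the minimality assumption, see Remark~\ref{rem:minimal}.

Li and Yang ask whether the hypotheses in (1) and (2) of Theorem~\ref{thm:main1} can be removed. For central$^*$-sets they cannot (Remark~\ref{rem:proximal}). For IP$^*$-sets a further argument, which is not needed for the two theorems above, shows that they can.

\begin{thm}\label{thm:main3}
A minimal system is distal if and only if it is pairwise IP$^*$-equicontinuous.
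\end{thm}

Section 2 collects the background. Section 3 contains the proofs of Theorem~\ref{thm:main1}(1) and Theorem~\ref{thm:main3}. Theorem~\ref{thm:main1}(2) is proved in Section 4 and Theorem~\ref{thm:main2} in Section 5.

\section{Preliminaries}

\subsection{Dynamical system and enveloping semigroup}
We let $G$ act diagonally on $X^n$, and put $N(\xi,W)=\{g\in G\colon g\xi\in W\}$ for $\xi\in X^n$ and $W\subset X^n$. A point is \emph{minimal} if its orbit closure is minimal. A proximal pair which is a minimal point of $X^2$ lies on the diagonal, since its orbit closure meets the diagonal.

The \emph{enveloping semigroup} $E$ is the closure of the maps $x\mapsto gx$ in $X^X$, with the topology of pointwise convergence. It is a compact semigroup under composition, and $p\mapsto pq$ and $p\mapsto gp$ are continuous for $q\in E$ and $g\in G$. It acts coordinatewise on $X^n$, and $E\xi=\overline{G\xi}$. In particular,
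\begin{equation}\label{eq:inf}
\inf_{g\in G}d(gx,gy)=\min_{p\in E}d(px,py).
\end{equation}
A \emph{left ideal} is a nonempty set $L\subset E$ with $EL\subset L$. The following textbook facts \cite[Chapters 3 and 6]{A88} are all that we quote for Theorem~\ref{thm:main1}.
\begin{itemize}
\item[(E1)] (Ellis--Numakura) Every nonempty closed subsemigroup of $E$ contains an idempotent.
\item[(E2)] Every left ideal contains a minimal left ideal. A minimal left ideal $L$ is closed, and $L\xi$ is a minimal subsystem of $X^n$ for each $\xi\in X^n$.
\end{itemize}
Let $J$ be the set of idempotents of $E$, and $\Jm$ the set of \emph{minimal idempotents}, namely those lying in a minimal left ideal. For $u\in J$ the points $\xi$ and $u\xi$ have the same image under $u$, so they are proximal.

\begin{lem}\label{lem:collapse}
If $(x,y)$ is proximal and $\xi\in X^n$ is a minimal point, then some $u\in\Jm$ satisfies $ux=uy$ and $u\xi=\xi$.
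\end{lem}
\begin{proof}
By \eqref{eq:inf}, $\{p\in E\colon px=py\}$ is a left ideal. Take a minimal left ideal $L$ inside it. The subsystem $L\xi$ of the minimal system $\overline{G\xi}$ contains $\xi$. Hence $\{p\in L\colon p\xi=\xi\}$ is a nonempty closed semigroup, and (E1) applies.
\end{proof}

Minimal points and proximal pairs always exist, so either conclusion may be used alone. It follows that
\begin{equation}\label{eq:distal}
(X,G)\text{ is distal if and only if }J=\{\id\}.
\end{equation}

\subsection{IP-set, central set and FIP-set}
For a finite or infinite sequence $(g_i)$ in $G$, repetitions allowed, $FP(g_i)$ denotes the set of products $g_{i_1}\dotsm g_{i_m}$ with $m\ge1$ and $i_1<\dots<i_m$. A set $F\subset G$ is
\begin{itemize}
\item an \emph{IP-set} if it contains $FP(g_i)_{i\ge1}$ for an infinite sequence;
\item an \emph{IP$_k$-set} if it contains some $FP(g_1,\dots,g_k)$, and an \emph{FIP-set} if it is an IP$_k$-set for all $k$;
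\item a \emph{central set} if it contains $N(x,U)$, where $(x,y)$ is a proximal pair in some $G$-system, $y$ is minimal and $U$ is a neighborhood of $y$.
\end{itemize}
The next lemma is well known. It is essentially the argument of Galvin and Glazer (see \cite{HS12}), and part (3) is due to Furstenberg \cite[Proposition 8.10]{F81}.

\begin{lem}\label{lem:dict}\leavevmode
\begin{enumerate}
\item If $u\in J$, $\xi\in X^n$ and $W\ni u\xi$ is open, then $N(\xi,W)$ is an IP-set. If $u\in\Jm$, it is a central set.
\item The closure in $E$ of any IP-set contains an idempotent.
\item Central sets are IP-sets.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\eta=u\xi$ and $W_1=W$. Given an open set $W_i\ni\eta$, use $u\xi=u\eta=\eta$ to choose $g_i\in G$ with $g_i\xi,g_i\eta\in W_i$, and put $W_{i+1}=W_i\cap g_i^{-1}W_i\ni\eta$. As $g_iW_j\subset W_i$ for $i<j$, we get $FP(g_i)\subset N(\xi,W)$. If $u\in\Jm$, then $\eta$ is a minimal point proximal to $\xi$, so $N(\xi,W)$ is central by definition.

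(2) Let $F_m=FP(g_i)_{i\ge m}$ and $S=\bigcap_m\overline{F_m}\subset E$, a nonempty closed set. Take $p,q\in S$. Each $g\in F_m$ satisfies $gF_l\subset F_m$ for large $l$, so $gq\in\overline{F_m}$. Letting $g\to p$ gives $pq\in\overline{F_m}$. Thus $S$ is a semigroup, and (E1) applies.

(3) If $(x,y)$ is proximal and $y$ is minimal, Lemma~\ref{lem:collapse} gives $u\in J$ with $ux=uy=y$. Now apply (1).
\end{proof}

In Section 5 only, we use the finite unions theorem of Folkman, Rado and Sanders.

\begin{thm}[{see \cite[Corollary 3]{GR71}}]\label{thm:unions}
Given $k,r\in\bbn$, there is $K=K(k,r)$ with the following property. For any $r$-coloring of the nonempty subsets of $\{1,\dots,K\}$, there are $k$ pairwise disjoint nonempty subsets all of whose nonempty unions have the same color.
\end{thm}

Let $G$ be abelian, and let $r$ sets cover $FP(g_1,\dots,g_K)$. Coloring $\alpha\subset\{1,\dots,K\}$ by one of these sets which contains $\prod_{i\in\alpha}g_i$, we obtain:
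\begin{itemize}
\item[(R)] If $r$ sets cover an IP$_{K(k,r)}$-set, then one of them is an IP$_k$-set. Consequently, if finitely many sets cover an FIP-set, then one of them is an FIP-set.
\end{itemize}

\section{\texorpdfstring{Distality and pairwise IP$^*$-equicontinuity}{Distality and pairwise IP*-equicontinuity}}

\subsection{Systems with an invariant measure}
We begin with the easy implication in Theorem~\ref{thm:main1}.

\begin{lem}\label{lem:easy}
Distal systems are pairwise IP$^*$-equicontinuous.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dict}(2) and \eqref{eq:distal}, every IP-set has $\id$ in its closure. So if $d(y,z)<\eps$, every IP-set contains some $g$ with $d(gy,gz)<\eps$.
\end{proof}

For the converse implications, weak equicontinuity is used only through the following observation.

\begin{lem}\label{lem:equi}
If $(X,G)$ is pairwise IP$^*$-equicontinuous, then $J$ is an equicontinuous family. That is,
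\[
d(u_nx_n,u_nx)\to0\qquad\text{whenever }x_n\to x\text{ and }u_n\in J.
\]
If $(X,G)$ is pairwise central$^*$-equicontinuous, the same holds for $\Jm$.
\end{lem}
\begin{proof}
Given $x$ and $\eps$, take $U$ as in the definition, and let $z\in U$. Suppose that $d(ux,uz)>\eps$ for some $u\in J$ (resp.\ $u\in\Jm$). By Lemma~\ref{lem:dict}(1), $\{g\colon d(gx,gz)>\eps\}$ is an IP-set (resp.\ a central set). It misses $\{g\colon d(gx,gz)<\eps\}$, contrary to the choice of $U$.
\end{proof}

As in \cite[Lemmas 3.4 and 3.5]{LY23}, we now use Poincar\'e recurrence along an IP-set to compare a point with recurrent points near it.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(1)]
By Lemma~\ref{lem:easy} and \eqref{eq:distal}, it is enough to show that pairwise IP$^*$-equicontinuity forces $ux=x$ for all $u\in J$ and $x\in X$. Put $y=ux$. Since $u(x,y)=(y,y)$, Lemma~\ref{lem:dict}(1) shows that each
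\[
F_n=\{g\in G\colon d(gx,y)<1/n,\ d(gy,y)<1/n\}
\]
contains a set $FP(g_i)_{i\geq 1}$. For open $U\subset X$, the Borel set $Z=U\setminus\bigcup_{g\in F_n}g^{-1}U$ satisfies $Z\cap gZ=\emptyset$ for all $g\in F_n$. So its translates $g_1\dotsm g_mZ$, $m\ge1$, are pairwise disjoint, and $Z$ is null for the invariant measure.

Remove these null sets for all $n$ and all $U$ in a countable base. The remaining points $z$ are dense, as the measure has full support by minimality. Each of them satisfies $(z,y,y)\in\overline{G(z,x,y)}$. Therefore the closed semigroup
\[
\{p\in E\colon pz=z,\ px=py=y\}
\]
is nonempty, and contains an idempotent $u_z$. Letting $z\to x$, we get from Lemma~\ref{lem:equi} that $d(z,y)=d(u_zz,u_zx)\to0$. Hence $x=y$.
\end{proof}

\subsection{General minimal systems}
This subsection is not used elsewhere. The covering argument in Step 2 is modeled on the proof that minimal proximal systems are weakly mixing; see \cite{G76}.

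\begin{proof}[Proof of Theorem~\ref{thm:main3}]
One implication is Lemma~\ref{lem:easy}. For the other, Lemma~\ref{lem:equi} shows that $J$ is equicontinuous. In particular, all idempotents are continuous.

\smallskip
\noindent\emph{Step 1: $ux=uy$ for every proximal pair $(x,y)$ and every $u\in\Jm$.}
Let proximal pairs $(a_n,b_n)$ converge to $(a,b)$, and choose $u_n\in J$ with $u_na_n=u_nb_n$. Then $d(u_na,u_nb)\to0$, so $(a,b)$ is proximal by \eqref{eq:inf}. The proximal pairs thus form a closed invariant set. Hence $(ux,uy)$ is proximal. It is also a minimal point, so it lies on the diagonal.

\smallskip
\noindent\emph{Step 2: for $u,v\in\Jm$ and $m\in\bbn$, the following open set is dense:}
\[
O_m=\bigcup_{g\in G}\bigl\{a\in X\colon \max\{d(ga,a),\,d(gua,ua),\,d(gva,ua)\}<1/m\bigr\}.
\]
Fix $a_0\in X$. Take an open set $C\ni ua_0$ and an arbitrarily small open set $A\ni a_0$, both of diameter less than $1/m$, with $uA\subset C$. By minimality there are a finite set $H\subset G$ with $HA=X$ and an idempotent $w\in\Jm$ with $wa_0=a_0$. Conjugates of idempotents are idempotents, so all points of the finite set
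\[
Q=\{a_0\}\cup\{hsh^{-1}a_0\colon h\in H,\ s\in\{u,v\}\}
\]
are proximal to $a_0$. Step 1 gives $uQ=\{ua_0\}$ and $wua_0=wa_0=a_0$. Thus $u$ maps $Q$ into the open set $C\cap w^{-1}A$, and so does some $t\in G$.

The point $b=wta_0$ lies in $A$. Since $X=tHA$, we can write $b=ga$ with $a\in A$, $g=th$ and $h\in H$. As $b$ is proximal to $ta_0$, the point $a$ is proximal to $h^{-1}a_0$. By Step 1 again,
\[
gsa=thsh^{-1}a_0\in tQ\subset C\qquad\text{for }s\in\{u,v\}.
\]
Also $a,ga\in A$ and $ua\in C$. Hence $a\in A\cap O_m$.

\smallskip
\noindent\emph{Step 3: $ux=x$ for every $u\in\Jm$ and $x\in X$.}
Choose $v\in\Jm$ with $vx=x$. By Baire's theorem there are points $a_n\in\bigcap_mO_m$ converging to $x$. For each $n$ the closed semigroup
\[
\{p\in E\colon pa_n=a_n,\ pva_n=pua_n=ua_n\}
\]
is nonempty, so it contains an idempotent $w_n$. Both $a_n$ and $va_n$ tend to $x$, whence $d(a_n,ua_n)=d(w_na_n,w_nva_n)\to0$. Thus $ux=x$.

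\smallskip
Steps 1 and 3 show that every proximal pair lies on the diagonal.
\end{proof}

\section{\texorpdfstring{Distality and pairwise central$^*$-equicontinuity}{Distality and pairwise central*-equicontinuity}}

The following argument takes the place of the structure theory in \cite[Section 4]{LY23}. It does not use the minimality of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}(2)]
Distality implies pairwise IP$^*$-equicontinuity by Lemma~\ref{lem:easy}, and this implies pairwise central$^*$-equicontinuity by Lemma~\ref{lem:dict}(3). Assume the last property, and let $(x,y)$ be proximal. Choose minimal points $(x_n,y_n)$ of $X\times X$ converging to $(x,y)$. Lemma~\ref{lem:collapse} gives $u_n\in\Jm$ with
\[
u_nx=u_ny,\qquad u_nx_n=x_n,\qquad u_ny_n=y_n.
\]
By Lemma~\ref{lem:equi},
\[
d(x_n,y_n)\le d(u_nx_n,u_nx)+d(u_ny,u_ny_n)\to0.
\]
Hence $x=y$.
\end{proof}

\begin{rem}\label{rem:proximal}
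The density hypothesis cannot be omitted. Let $G=SL_2(\mathbb Z)$ act on $X=\mathbb R\cup\{\infty\}$ by M\"obius maps. The maps $t\mapsto t+n$ converge pointwise to the constant $\infty$, and the orbit of $\infty$ is dense. So $X$ is minimal and all pairs are proximal.

Consider a central set $F\supset N(a,U)$, where $a$ is proximal to a minimal point $b\in\Int U$ in a system $(Y,G)$. Lemma~\ref{lem:collapse}, applied to $X\sqcup Y$, gives a minimal idempotent $u$ with $ua=b$. For any $y,z\in X$ the pair $(uy,uz)$ is minimal and proximal, so $uy=uz$. Approximating $u$, we find for each $\eps>0$ some $g\in F$ with $d(gy,gz)<\eps$. Thus $X$ is pairwise central$^*$-equicontinuous and not distal.
\end{rem}

\section{\texorpdfstring{Systems of order $\infty$ and pairwise FIP$^*$-equicontinuity}{Systems of order infinity and pairwise FIP*-equicontinuity}}

In this section $G$ is abelian.

\subsection{Regional proximality and recurrence}
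A pair $(x,y)$ belongs to $\RP^{[k]}$, the \emph{regionally proximal relation of order $k$}, if for each $\delta>0$ there are $x'\in B(x,\delta)$ and $y'\in B(y,\delta)$ such that $\{g\colon d(gx',gy')<\delta\}$ is an IP$_k$-set. This relation is $G$-invariant, because the elements of $G$ commute and are uniformly continuous. The system has order $\infty$ if $\RP^{[\infty]}=\bigcap_k\RP^{[k]}$ is the diagonal. A point $x$ is \emph{FIP$^*$-recurrent} if $\{g\colon d(gx,x)>\eps\}$ is not an FIP-set for any $\eps>0$.

The next lemma is the minimal abelian case of \cite[Proposition 5.6]{LY23}. Here it is proved by one coloring, without measures.

\begin{lem}\label{lem:fip}
Let $(X,G)$ be minimal, $F$ an FIP-set and $U\subset X$ a nonempty open set. Then $F\cap N(z,U)$ is an FIP-set for some $z\in U$.
\end{lem}
\begin{proof}
The sets $U_k=\{z\in U\colon F\cap N(z,U)\text{ is an IP$_k$-set}\}$ are open. By Baire's theorem it suffices to show that each meets every nonempty open $V\subset U$. Fix $x\in X$ and cover $X$ by finitely many translates $hV$. By (R), one of the sets $F\cap N(x,hV)$ contains some $FP(g_0,g_1,\dots,g_k)$. Then $z=h^{-1}g_0x\in V$, and $gz=h^{-1}g_0gx\in V$ for all $g\in FP(g_1,\dots,g_k)$. So $z\in U_k\cap V$.
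\end{proof}

\subsection{The characterization}
Theorem~\ref{thm:main2} is part of the next statement. The equivalence of (1) and (3) is due to Huang, Shao and Ye \cite[Theorem 8.1.7]{HSY16}; see also Bergelson and Leibman \cite{BL18}. We prove it along with the rest.

\begin{thm}
For a minimal system $(X,G)$ with $G$ abelian, the following are equivalent:
\begin{enumerate}
\item $(X,G)$ has order $\infty$;
\item $(X,G)$ is pairwise FIP$^*$-equicontinuous;
\item all points of $X$ are FIP$^*$-recurrent.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(3) and (2)$\Rightarrow$(3). If (3) fails, then $N(x,Y)$ is an FIP-set for some point $x$ and some closed set $Y\not\ni x$. By (R) and compactness, there is $y\in Y$ such that $N(x,V)$ is an FIP-set for all neighborhoods $V$ of $y$. Let $0<\delta<d(x,y)/3$, $V=B(y,\delta/2)$ and $F=N(x,V)$.

Lemma~\ref{lem:fip} with $U=V$ gives $z\in V$ such that $d(gx,gz)<\delta$ on an FIP-set. As $\delta$ is arbitrarily small, $(x,y)\in\RP^{[\infty]}$ and (1) fails. The same lemma, for any open neighborhood $U\subset B(x,\delta)$ of $x$, gives $z\in U$ such that $d(gx,gz)>\delta$ on an FIP-set. So (2) fails as well.

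\smallskip
(3)$\Rightarrow$(2). If $d(y,z)<\eps/2$, then
\[
\{g\colon d(gy,gz)\ge\eps\}\subset\{g\colon d(gy,y)>\eps/4\}\cup\{g\colon d(gz,z)>\eps/4\}.
\]
By (R) the left side is not an FIP-set, so its complement meets every FIP-set.

\smallskip
(3)$\Rightarrow$(1). IP-sets are FIP-sets, so Lemma~\ref{lem:dict}(1) and (3) give $J=\{\id\}$, and the system is distal. Suppose that $(x,y)\in\RP^{[\infty]}$ with $x\ne y$, and choose $\eps>0$ with $d(gx,gy)>3\eps$ for all $g$. The sets
\[
X_k=\bigl\{z\in X\colon \{g\colon d(gz,z)>\eps\}\text{ is not an IP$_k$-set}\bigr\}
\]
are closed and increasing, and they cover $X$ by (3). By Baire's theorem the open set $\Omega=\bigcup_k\Int X_k$ is dense.

We move both $x$ and $y$ into $\Omega$. By minimality, $X=\bigcup_{h\in H}h^{-1}\Omega$ for a finite $H\subset G$, and the dense open set $\bigcap_{h\in H}h^{-1}\Omega$ contains $tx$ for some $t\in G$. Pick $h\in H$ with $hty\in\Omega$; then $htx\in\Omega$ too. Replacing $(x,y)$ by $(htx,hty)$, we may assume that $x,y\in\Int X_k$ for some $k$.

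Let $K=K(k,2)$. Since $(x,y)\in\RP^{[K]}$, there are $x',y'\in X_k$ such that $d(x',y')>3\eps$ and $d(gx',gy')<\eps$ for all $g$ in an IP$_K$-set. Each such $g$ satisfies $d(gx',x')>\eps$ or $d(gy',y')>\eps$. By (R), one of these two inequalities holds on an IP$_k$-set. This contradicts $x',y'\in X_k$.
\end{proof}

\begin{rem}\label{rem:minimal}
Minimality is assumed in the abstract of \cite{LY23} and in the proof there, but the word is missing from the statement of \cite[Theorem 1.2]{LY23}. It is needed. Let $C_n\subset\mathbb T=\mathbb R/\mathbb Z$ consist of the points $j/n$ and $n^2$ further points of $(0,1/n)$. On
\[
X=(\mathbb T\times\{0\})\cup\bigcup_{n\geq 2}(C_n\times\{1/n\})
\]
consider the homeomorphism which fixes $\mathbb T\times\{0\}$ pointwise and moves each point of $C_n$ to the next one in cyclic order. Every pair of points is periodic, and each $m\mathbb Z$ with $m\geq1$ meets every FIP-set. So this $\mathbb Z$-action is pairwise FIP$^*$-equicontinuous. On the other hand, at the times $n,2n,\dots,n^2$ all the points $j/n$ of $C_n$ have been carried into $[0,1/n]$. These times form an IP$_n$-set, so all pairs of points of $\mathbb T\times\{0\}$ lie in $\RP^{[\infty]}$.
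\end{rem}

\end{document}
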